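\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\Gamma}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
\setlist[enumerate]{leftmargin=*,itemsep=2pt}

\begin{document}
\begin{frontmatter}
\title{Scott spectra of frames beyond the continuous case}
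\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen proved that the spectrum of a continuous frame \(L\) is a Scott space
exactly when \(\sigma(L^{\op})=\upsilon(L^{\op})\). We prove this equivalence
for the topology of every locally K-analytic space that satisfies a weak
clustering condition, shared by first-countable and locally compact spaces.
The result covers continuous frames, countably presented frames, analytic
subspaces of \(\PP(\NN)\), and locally Lindel\"of LCS-complete spaces.
Closures in these Scott spectra are obtained by two rounds of directed
suprema, and one round does not suffice even for continuous frames.
The equivalence fails, in ZFC, for a countable Fr\'echet space, for a
first-countable \(G_\delta\) subspace of an algebraic domain, and for a
coanalytic subspace of \(\PP(\NN)\).
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

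The spectrum \(\Spec(L)\) of a frame \(L\) is a sober space, and hence a dcpo
in its specialization order. It therefore carries two topologies: the
hull--kernel topology, which comes from \(L\), and the finer Scott topology,
which depends on the order alone. They agree when \(L\) is hypercontinuous
\cite{GHK03}, but not when \(L\) is the topology of the unit interval.
Lawson and Mislove asked for which continuous frames they agree
\cite[Problem~528]{LM90}.

Write \(\sigma\) and \(\upsilon\) for the Scott and upper topologies of a
poset. Chen, Kou and Lyu found the necessary condition
\(\sigma(L^{\op})=\upsilon(L^{\op})\) \cite{CKL22}, and Chen and Kou asked
whether it is sufficient \cite[Problem~4.12]{CK23}. Chen recently proved that
it is \cite[Theorem~1.1]{Chen26}. That proof embeds \(L\) in a continuous
frame which is also a coframe. The embedding is built from the compact Lawson
topology of \(L\), and so depends on continuity.

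Neither side of the equivalence mentions continuity, and the problem of
recognizing Scott spectra makes sense for every spatial frame; see
\cite{JX26}. Some hypothesis is needed. The sobrification of Johnstone's dcpo
is not a Scott space \cite{Xu22}, although its topology \(L\) satisfies
\(\sigma(L^{\op})=\upsilon(L^{\op})\) \cite[Section~3]{CKLY25}. This example
leaves open two natural classes: the countably based sober spaces, and the
LCS-complete spaces, that is, the \(G_\delta\) subspaces of locally compact
sober spaces \cite{BGJL19}. We show that the equivalence fails in both classes
as a whole, and holds under a hypothesis that covers large parts of both.

A space is \emph{locally K-analytic} if each point has a neighbourhood base of
K-analytic sets. The definition of these sets is recalled in
Section~\ref{sec:prelim}; they include compact sets and continuous images of
Polish spaces. A space has the \emph{cluster property} if, whenever
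\(A_0\supseteq A_1\supseteq\cdots\) and an open set \(U\) meets
\(\bigcap_n\cl A_n\), some sequence lies eventually in each \(A_n\) and has a
cluster point in \(U\). This is a variant of Michael's countably bi-quasi-\(k\)
condition \cite{Michael72}. Let \(\GG(X)\) be the lattice of closed subsets of
\(X\), and let \(\Sigma P=(P,\sigma(P))\).

\begin{theorem}[Spectrum characterization]\label{thm:main}
Let \(X\) be a locally K-analytic \(T_0\) space with the cluster property, and
put \(L=\OO(X)\). The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\Spec(L)\) carries the Scott topology of its specialization order.
\item \(\sigma(L^{\op})=\upsilon(L^{\op})\).
\item The map \(\eta_X:X\to\Sigma\GG(X)\), \(x\mapsto\dn x\), is continuous.
\item \(\cl\bigcap_nA_n=\bigcap_n\cl A_n\) for every decreasing sequence
\((A_n)\) of lower subsets of \(X\).
\end{enumerate}
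When they hold, a point belongs to the closure of a lower set
\(B\subseteq\Spec(L)\) if and only if it lies below \(\bigvee D\) for some
directed set \(D\) of suprema of increasing sequences in \(B\).
\end{theorem}

A subspace of \(\Sigma\PP(\NN)\) is called \emph{analytic}, or
\emph{coanalytic}, if it is so as a subset of Cantor space.

\begin{corollary}\label{cor:classes}
The spectrum of \(L\) is a Scott space if and only if
\(\sigma(L^{\op})=\upsilon(L^{\op})\) in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(L\) is a continuous frame;
\item \(L\) is the topology of an analytic subspace of \(\Sigma\PP(\NN)\); this
includes all countably presented frames;
\item \(L\) is the topology of an LCS-complete space in which each point has a
base of Lindel\"of neighbourhoods.
\end{enumerate}
\end{corollary}

Case (a) is Chen's theorem, which our proof does not use. The next result shows
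that neither hypothesis of Theorem~\ref{thm:main} can be omitted, and that the
obvious weakenings fail too.

\begin{theorem}[Sharpness]\label{thm:sharp}
There are sober spaces \(X\) of each of the following kinds such that
\(L=\OO(X)\) satisfies \(\sigma(L^{\op})=\upsilon(L^{\op})\) and \(X\) is not a
Scott space:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a countable Fr\'echet space;
\item a first-countable, locally countably compact space that is a
\(G_\delta\) subspace of an algebraic domain;
\item a coanalytic subspace of \(\Sigma\PP(\NN)\).
\end{enumerate}
\end{theorem}

The space in (a) is locally K-analytic, and those in (b) and (c) have the
cluster property. Thus K-analytic neighbourhoods cannot be replaced by
countably compact or Lindel\"of ones. In Corollary~\ref{cor:classes},
``analytic'' cannot be replaced by ``coanalytic'', and the Lindel\"of
assumption cannot be dropped. We also show that both rounds of suprema in
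Theorem~\ref{thm:main} are needed, even when \(L\) is continuous. We do not
obtain a criterion for arbitrary spatial frames.

The main implication is (iv)\(\Rightarrow\)(i). Its proof has three steps.
We first subdivide locally closed sets into countably many parts, in each of
which any two points have a nearby common lower bound. We then attach to each
point in the closure of a lower set a filter of upper sets that is prime for
countable unions. Finally, the filter selects parts from successive
subdivisions, and the selected parts shrink to an increasing sequence of
points.

Several ideas come from \cite{Chen26}. Condition (iv) is derived there from
(iii) for core-compact spaces, and our Lemma~\ref{lem:bounded} adapts
Lemmas~A.5 and~B.5 of that paper. The triangular array in
Lemma~\ref{lem:array} is modelled on its Proposition~4.3, which is in turn
related to an argument of He \cite{He26}. That proposition requires the
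common-lower-bound relations to be open, and under this assumption it
implicitly gives a two-round description of closures. Our subdivisions and
filter replace the openness assumption. For countably based spaces one could
instead adapt the Kunen--Martin argument of \cite[Theorem~A.6]{Chen26}; the
proof below needs no countable base.

Section~\ref{sec:prelim} collects the definitions and elementary facts.
Section~\ref{sec:pieces} constructs the subdivisions, and
Section~\ref{sec:closure} describes closures.
Section~\ref{sec:main} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:classes}. Section~\ref{sec:examples} contains the
counterexamples.

\section{Preliminaries}\label{sec:prelim}

Our domain-theoretic terminology follows \cite{GHK03}. Spaces are \(T_0\),
compactness includes no separation axiom, and order-theoretic terms refer to
the specialization order. Thus \(\cl\{x\}=\dn x\), open sets are upper sets,
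and closed sets are lower sets. A sober space is a dcpo whose open sets are
Scott open. A \emph{Scott space} is a space that carries the Scott topology of
its specialization order. A \emph{cluster point} of a sequence is a point each
of whose neighbourhoods contains terms of arbitrarily large index.

The space \(Y=\Spec(\OO(X))\) is the sobrification of \(X\). We regard \(X\) as
a subspace of \(Y\). The map \(U\mapsto U\cap X\) is an isomorphism
\(\OO(Y)\to\OO(X)\), and
\begin{equation}\label{eq:sob}
 U=\up_Y(U\cap X)\qquad(U\in\OO(Y)),
\end{equation}
because an irreducible closed subset of \(X\) contains the closure of each of
its points.

Complementation identifies \(\OO(X)^{\op}\) with \(\GG(X)\). The upper topology
of \(\GG(X)\) is generated by the sets
\(\Diamond U=\{C:C\cap U\neq\varnothing\}\), \(U\in\OO(X)\). We use the following
criterion \cite[Proposition~4.1]{CK23}; see also \cite[Theorem~4.2]{CKLY25}.

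\begin{lemma}\label{lem:sm}
The equality \(\sigma(\GG(X))=\upsilon(\GG(X))\) holds if and only if, for every
\(m\geq1\), the map
\[
 s_m:X^m\to\Sigma\GG(X),\qquad s_m(x_1,\ldots,x_m)=\dn\{x_1,\ldots,x_m\},
\]
is continuous for the product topology.
\end{lemma}

\subsection{K-analytic sets}

For \(f\in\NN^\NN\), let \(f|k\) be its initial segment of length \(k\). For a
finite sequence \(s\), let \(sj\) be \(s\) followed by \(j\).

\begin{definition}
A subset \(P\) of a space is \emph{K-analytic} if it is the union of a family
\((K_f)_{f\in\NN^\NN}\) of compact sets with the following property. Put
\[
 P^s=\bigcup\{K_f:f\text{ extends }s\}.
\]
Then every open set containing \(K_f\) contains \(P^{f|k}\) for some \(k\).
\end{definition}

This is the usual definition \cite{RJ80}, without the Hausdorff axiom. We fix
one such family for each K-analytic set. Note that \(P^\varnothing=P\) and
\(P^s=\bigcup_jP^{sj}\).

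Compact sets are K-analytic. So are continuous images of Polish spaces, since
every nonempty Polish space is a continuous image of \(\NN^\NN\). The class is
preserved by countable unions (use \(f(0)\) to select a summand), by
intersection with a closed set \(C\) (use \(K_f\cap C\)), by saturation (use
\(\up K_f\)), and by finite products (use products of the compact sets and the
tube lemma). A K-analytic set is Lindel\"of: given an open cover, each \(f\) has
an initial segment \(s\) such that \(P^s\) is covered by finitely many members,
and there are only countably many \(s\).

\begin{lemma}\label{lem:scheme}
Let \(P\) be K-analytic and \(f\in\NN^\NN\). A closed set that meets every
\(\up P^{f|k}\) meets \(K_f\). A sequence with \(y_k\in\up P^{f|k}\) for all \(k\)
has a cluster point in \(K_f\subseteq P\).
\end{lemma}
\begin{proof}
If a closed set misses \(K_f\), its complement contains some \(P^{f|k}\), and
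hence \(\up P^{f|k}\). For the second assertion, apply the first to the closures
of the tails of the sequence, and use compactness of \(K_f\).
\end{proof}

\begin{lemma}\label{lem:base}
If each point of \(X\) has a base of K-analytic neighbourhoods, then the
K-analytic open sets form a base of \(X\). The same holds with ``Lindel\"of'' in
place of ``K-analytic''.
\end{lemma}
\begin{proof}
Let \(x\in U\in\OO(X)\), and choose a K-analytic neighbourhood
\(N_0\subseteq U\) of \(x\). Given a K-analytic set \(N_k\subseteq U\), cover it by
the interiors of countably many K-analytic subsets of \(U\), and let \(N_{k+1}\)
be the union of these subsets. Then \(\bigcup_kN_k\) is open and K-analytic.
The Lindel\"of case is identical.
\end{proof}

\subsection{The fusion property}

We say that \(X\) has the \emph{fusion property} if it satisfies condition (iv)
of Theorem~\ref{thm:main}. We shall also use the following condition.
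\begin{enumerate}[label=\textup{(B)}]
\item Every sequence with a cluster point in an open set \(U\) has a
subsequence with a lower bound in \(U\).
\end{enumerate}

\begin{lemma}\label{lem:bounded}
Continuity of \(\eta_X:X\to\Sigma\GG(X)\) implies \textup{(B)}, and so does the
fusion property. Condition \textup{(B)} and the cluster property together imply
the fusion property.
\end{lemma}
\begin{proof}
Let \((y_k)\) have a cluster point \(u\) in the open set \(U\), and put
\(A_n=\bigcup_{k\geq n}\dn y_k\). Then \(u\in\bigcap_n\cl A_n\), and (B) requires
that \(U\) meet \(\bigcap_nA_n\). This follows at once from the fusion property.

Suppose instead that \(\eta_X\) is continuous and that \(U\) misses
\(\bigcap_nA_n\). Each point of \(U\) then lies below \(y_k\) for only finitely
many \(k\). Consider the lower set
\[
 \mathcal E_n=\{C\in\GG(X):C\cap U=\varnothing
 \text{ or }C\subseteq\dn y_k\text{ for some }k\geq n\}.
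\]
Let \(\mathcal D\subseteq\mathcal E_n\) be directed. If no member of
\(\mathcal D\) meets \(U\), neither does its supremum. If \(C_0\in\mathcal D\)
meets \(U\), then \(I=\{k\geq n:C_0\subseteq\dn y_k\}\) is finite, and each member
of \(\mathcal D\) above \(C_0\) lies in \(\dn y_k\) for some \(k\in I\). By
directedness one \(k\) serves for all members. Thus \(\mathcal E_n\) is Scott
closed, and \(\eta_X^{-1}(\mathcal E_n)=(X\setminus U)\cup A_n\) is closed. It
contains \(u\), so \(u\in A_n\) for all \(n\), a contradiction.

For the last assertion, let \((A_n)\) be any decreasing sequence of lower sets,
and let an open set \(U\) meet \(\bigcap_n\cl A_n\). Choose a sequence as in the
cluster property. By (B), some point of \(U\) lies below infinitely many of its
terms, and this point belongs to every \(A_n\). Hence
\(\bigcap_n\cl A_n\subseteq\cl\bigcap_nA_n\). The reverse inclusion is clear.
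\end{proof}

\section{Subdivisions of locally closed sets}\label{sec:pieces}

Throughout this section and the next, \(X\) is a sober, locally K-analytic
space with the fusion property.

A \emph{piece} is a K-analytic set of the form \(C\cap V\), with \(C\) closed and
\(V\) open. If \(P\) is a piece, so is \(P\cap\dn a\) for every point \(a\). Since
closed sets are lower sets, (B) has the following consequence:
\begin{equation}\label{eq:compatible}
 \parbox{0.8\linewidth}{if a sequence in a piece \(P\) has a cluster point in
 \(P\), then two of its terms, with distinct indices, have a common lower bound
 in \(P\).}
\end{equation}

A \emph{subdivision} of a piece \(P\) is a countable family \(\mathcal R\) of
pieces contained in \(P\) such that
\[
 P\subseteq\bigcup_{R\in\mathcal R}\up R.
\]
If each member of a subdivision of \(P\) is replaced by a subdivision of that
member, the result is again a subdivision of \(P\).

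\begin{lemma}\label{lem:ccc}
Let \(P\) be a piece and \(A\subseteq P\). There is a countable set
\(E\subseteq A\) with
\[
 A\subseteq\bigcup_{a\in E}\up(P\cap\dn a).
\]
In particular, if \(P\subseteq\up A\), then \(\{P\cap\dn a:a\in E\}\) is a
subdivision of \(P\).
\end{lemma}
\begin{proof}
Choose \(E\subseteq A\) maximal subject to the condition that no two distinct
points of \(E\) have a common lower bound in \(P\). Maximality gives the displayed
inclusion. If \(E\) were uncountable, we could choose \(f\) recursively so that
every \(E\cap P^{f|k}\) is uncountable, and then choose distinct points
\(y_k\in E\cap P^{f|k}\). By Lemma~\ref{lem:scheme} this sequence has a cluster
point in \(P\), contrary to \eqref{eq:compatible}.
\end{proof}

\begin{lemma}\label{lem:refine}
If a piece \(P\) is covered by upper sets \(S_0,S_1,\ldots\), then \(P\) has a
subdivision each of whose members lies in some \(S_j\).
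\end{lemma}
\begin{proof}
Suppose first that \(P\subseteq S_0\cup\dots\cup S_k\). Put
\[
 A=\{a\in P:P\cap\dn a\subseteq S_j\text{ for some }j\}.
\]
If \(y\in P\setminus\up A\), then no point of \(P\cap\dn y\) belongs to \(A\). We
can therefore choose successively \(y\geq y_0\geq\dots\geq y_k\) in \(P\) with
\(y_j\notin S_j\). Then \(y_k\) belongs to none of the upper sets
\(S_0,\ldots,S_k\), which is impossible. Hence \(P\subseteq\up A\), and
Lemma~\ref{lem:ccc} gives the subdivision.

In general, write \(P=C\cap V\) and put
\(A_k=C\setminus(S_0\cup\dots\cup S_k)\). These lower sets decrease, and their
intersection misses \(V\). By the fusion property and Lemma~\ref{lem:base}, each
\(y\in P\) has a K-analytic open neighbourhood \(V_y\subseteq V\) that misses some
\(A_k\). Since \(P\) is Lindel\"of, countably many of the pieces \(C\cap V_y\) cover
it. Each of them is covered by finitely many \(S_j\), so the first case applies
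to it.
\end{proof}

Say that a set \(R\) is \emph{linked in} \(P\) if any two points of \(R\) have a
common lower bound in \(P\).

\begin{lemma}\label{lem:linked}
Every piece \(P\) has a subdivision whose members are linked in \(P\).
\end{lemma}
\begin{proof}
Call a piece \(Q\subseteq P\) \emph{bad} if it has no subdivision whose members
are linked in \(P\). A bad piece is not itself linked in \(P\), and each of its
subdivisions has a bad member.

We claim that every bad piece \(Q\) contains points \(y,z\) that have no common
lower bound in \(P\) and for which \(Q\cap\dn y\) is bad. Let \(A\) be the set of
\(a\in Q\) such that \(Q\cap\dn a\) is not bad. If \(Q\subseteq\up A\), then
Lemma~\ref{lem:ccc} gives a subdivision of \(Q\) without bad members. So there
is a point \(b\in Q\setminus\up A\), and \(Q\cap\dn y\) is bad for every
\(y\in Q\cap\dn b\). In particular \(Q\cap\dn b\) is bad, and so contains points
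\(y,z\) with no common lower bound in \(P\). This proves the claim.

Suppose that \(P\) is bad. We construct \(f\in\NN^\NN\) and bad pieces
\(Q_k\subseteq\up P^{f|k}\), starting with \(Q_0=P\). Given \(Q_k\) and \(f|k\),
choose \(y_k,z_k\in Q_k\) as in the claim. The bad piece \(Q_k\cap\dn y_k\) is
covered by the upper sets \(\up P^{(f|k)j}\), \(j\in\NN\). By
Lemma~\ref{lem:refine}, there are a value \(f(k)\) and a bad piece
\[
 Q_{k+1}\subseteq Q_k\cap\dn y_k\cap\up P^{f|(k+1)}.
\]
By Lemma~\ref{lem:scheme}, the sequence \((z_k)\) has a cluster point in \(P\).
For \(k<l\) we have \(z_l\leq y_k\), so \(z_k\) and \(z_l\) have no common lower bound
in \(P\). This contradicts \eqref{eq:compatible}.
\end{proof}

We next describe decreasing sequences of pieces that shrink to a point.

\begin{definition}
A \emph{descent} consists of nonempty pieces \(P_0\supseteq\dots\supseteq P_k\)
and finite sequences \(t_i\in\NN^{k-i}\), \(0\leq i\leq k\), such that
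\[
 P_{i+1}\text{ is linked in }P_i\quad(i<k),\qquad
 P_k\subseteq\up P_i^{t_i}\quad(i\leq k).
\]
An \emph{extension} of it is a descent obtained by appending a piece
\(P_{k+1}\), appending one integer to each of \(t_0,\ldots,t_k\), and taking
\(t_{k+1}\) empty.
\end{definition}

A single nonempty piece is a descent with \(k=0\).

\begin{lemma}\label{lem:extend}
Suppose that the last piece \(P_k\) of a descent is covered by a countable family
\(\mathcal S\) of upper sets. Then \(P_k\) has a subdivision each of whose members
lies in a member of \(\mathcal S\) and is the last piece of an extension of the
descent.
\end{lemma}
\begin{proof}
The countably many upper sets
\[
 S\cap\bigcap_{i\leq k}\up P_i^{t_ij_i},\qquad
 S\in\mathcal S,\quad j_0,\ldots,j_k\in\NN,
\]
cover \(P_k\). Subdivide \(P_k\) by Lemma~\ref{lem:linked}, apply
Lemma~\ref{lem:refine} to each member with this cover, and discard empty
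pieces.
\end{proof}

\begin{lemma}\label{lem:limit}
If \(P_0,P_1,\ldots\) are obtained by infinitely many successive extensions of a
descent, then there is a point \(a\in\bigcap_kP_k\) with
\(\bigcap_k\up P_k=\up a\).
\end{lemma}
\begin{proof}
Let \(\mathcal C\) be the family of closed sets that meet every \(P_k\). It contains
\(X\). If \(C,C'\in\mathcal C\), then a point of \(C\cap P_{k+1}\) and a point of
\(C'\cap P_{k+1}\) have a common lower bound in \(P_k\), and this bound lies in
\(C\cap C'\). Thus \(\mathcal C\) is closed under finite intersections.

For each \(i\), the successive values of \(t_i\) determine some \(f_i\in\NN^\NN\)
with \(P_k\subseteq\up P_i^{f_i|(k-i)}\) for \(k\geq i\). By
Lemma~\ref{lem:scheme}, there is a compact subset of \(P_i\) that meets every
member of \(\mathcal C\). It therefore meets \(F=\bigcap\mathcal C\). Hence \(F\) is
the least member of \(\mathcal C\).

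If \(F\) is the union of two closed sets, one of them meets infinitely many
\(P_k\), hence all of them, and so equals \(F\). Thus \(F\) is irreducible, and
\(F=\dn a\) for some \(a\) by sobriety. Write \(P_k=C_k\cap V_k\). Then
\(C_k\in\mathcal C\), so \(a\in C_k\). Also \(\dn a\) meets \(V_k\), so \(a\in V_k\). Hence
\(a\in\bigcap_kP_k\). Finally, if \(y\in\bigcap_k\up P_k\), then
\(\dn y\in\mathcal C\), and so \(a\leq y\).
\end{proof}

\section{Closures of lower sets}\label{sec:closure}

We keep the assumptions of Section~\ref{sec:pieces}. Fix a lower set
\(B\subseteq X\), and let \(B^+\) be the set of suprema of increasing sequences in
\(B\). Sequences here need not increase strictly.

\begin{lemma}\label{lem:filter}
For each \(x\in\cl B\) there is a proper filter \(\FF\) in the lattice of upper
subsets of \(X\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
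\item Every open neighbourhood of \(x\) belongs to \(\FF\).
\item If a countable union of upper sets belongs to \(\FF\), then so does one of
the sets.
\item Each \(S\in\FF\) contains a piece \(P\subseteq B\) with \(\up P\in\FF\).
\end{enumerate}
\end{lemma}
\begin{proof}
By Zorn's lemma, choose a maximal family \(\mathcal G\) of lower sets that
contains \(B\), is closed under finite intersections, and satisfies \(x\in\cl A\)
for all \(A\in\mathcal G\). By maximality, a lower set \(A'\) belongs to
\(\mathcal G\) as soon as \(x\in\cl(A\cap A')\) for all \(A\in\mathcal G\).

Let \(\FF\) consist of the upper sets that contain \(A\cap U\) for some
\(A\in\mathcal G\) and some open \(U\ni x\). This is a proper filter satisfying
(a). For an upper set \(S\),
\[
 S\notin\FF
 \iff(\forall A\in\mathcal G)\ x\in\cl(A\setminus S)
 \iff X\setminus S\in\mathcal G.
\]
Suppose that none of the upper sets \(S_0,S_1,\ldots\) belongs to \(\FF\), and let
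\(A\in\mathcal G\). All the sets \(A\setminus(S_0\cup\dots\cup S_k)\) belong to
\(\mathcal G\). The fusion property gives
\(x\in\cl(A\setminus\bigcup_jS_j)\). Hence \(\bigcup_jS_j\notin\FF\), proving (b).

For (c), choose \(A\in\mathcal G\) and an open \(U\ni x\) with \(A\cap U\subseteq S\).
We may assume that \(A\subseteq B\) and that \(U\) is K-analytic, so that \(U\) is a
piece. Lemma~\ref{lem:ccc} gives a countable \(E\subseteq A\cap U\) with
\[
 A\cap U\subseteq\bigcup_{a\in E}\up(U\cap\dn a).
\]
The right side belongs to \(\FF\). By (b), some \(P=U\cap\dn a\) with \(a\in E\)
satisfies \(\up P\in\FF\). Since \(A\) is a lower set,
\(P\subseteq A\cap U\subseteq B\cap S\).
\end{proof}

\begin{lemma}\label{lem:array}
Let \(\FF\) be as in Lemma~\ref{lem:filter}, and let \(S_0,S_1,\ldots\in\FF\). There
is a point \(d\in B^+\cap\bigcap_nS_n\) such that \(\up d\) is a countable
intersection of members of \(\FF\).
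\end{lemma}
\begin{proof}
We construct pieces \(P_{n,k}\), for \(0\leq n\leq k\), such that each row
\(P_{n,n},P_{n,n+1},\ldots\) is obtained by successive extensions of a descent,
and
\begin{equation}\label{eq:array}
 P_{k,k}\subseteq B\cap S_k,\qquad
 \up P_{k,k}\in\FF,\qquad
 P_{n+1,k}\subseteq\up P_{n,k}\quad(n<k).
\end{equation}
Lemma~\ref{lem:filter}(c) supplies \(P_{0,0}\). It is nonempty because \(\FF\) is
proper.

Suppose that column \(k\) has been constructed. For \(n=0,\ldots,k\) we use
Lemma~\ref{lem:extend} to choose a subdivision \(\mathcal R_n\) of \(P_{n,k}\) whose
members extend the descent in row \(n\). For \(n=0\) we apply the lemma with the
cover \(\{X\}\). Once \(\mathcal R_n\) is chosen and \(n<k\), we have
\[
 P_{n+1,k}\subseteq\up P_{n,k}=\bigcup_{R\in\mathcal R_n}\up R.
\]
We can therefore choose \(\mathcal R_{n+1}\) so that each of its members lies in
\(\up R\) for some \(R\in\mathcal R_n\).

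Since \(\bigcup_{R\in\mathcal R_k}\up R=\up P_{k,k}\in\FF\),
Lemma~\ref{lem:filter}(b) gives \(P_{k,k+1}\in\mathcal R_k\) with
\(\up P_{k,k+1}\in\FF\). For \(n=k-1,\ldots,0\), choose \(P_{n,k+1}\in\mathcal R_n\)
with \(P_{n+1,k+1}\subseteq\up P_{n,k+1}\). Finally, Lemma~\ref{lem:filter}(c)
gives a piece
\[
 P_{k+1,k+1}\subseteq B\cap S_{k+1}\cap\up P_{k,k+1}
\]
whose saturation belongs to \(\FF\). This completes column \(k+1\).

By Lemma~\ref{lem:limit}, row \(n\) determines a point
\(a_n\in P_{n,n}\subseteq B\cap S_n\) with \(\up a_n=\bigcap_{k\geq n}\up P_{n,k}\).
The rows decrease, so \eqref{eq:array} gives
\[
 \up a_{n+1}=\bigcap_{k>n}\up P_{n+1,k}\subseteq\bigcap_{k>n}\up P_{n,k}=\up a_n.
\]
Thus \((a_n)\) is increasing. Its supremum \(d\) lies in \(B^+\cap\bigcap_nS_n\), and
\(\up d=\bigcap_{n\leq k}\up P_{n,k}\). Each \(\up P_{n,k}\) contains
\(\up P_{k,k}\), and so belongs to \(\FF\).
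\end{proof}

\begin{theorem}\label{thm:closure}
Let \(X\) be a sober, locally K-analytic space with the fusion property. For
every lower set \(B\subseteq X\),
\[
 \cl B=\bigcup\Bigl\{\dn\bigvee D:D\subseteq B^+\text{ is directed}\Bigr\}.
\]
A point of \(\cl B\) with a countable neighbourhood base lies in \(\dn B^+\).
In particular, \(X\) is a Scott space.
\end{theorem}
\begin{proof}
The right side lies in \(\cl B\), because closed sets are Scott closed. Let
\(x\in\cl B\), and take \(\FF\) from Lemma~\ref{lem:filter}. Let \(D\) be the set of
all \(d\in B^+\) such that \(\up d\) is a countable intersection of members of
\(\FF\). By Lemma~\ref{lem:array}, \(D\) meets every countable intersection of
members of \(\FF\). In particular, it meets \(\up d\cap\up d'\) whenever
\(d,d'\in D\), and it meets every open neighbourhood of \(x\). Hence \(D\) is
directed and \(x\in\cl D\subseteq\dn\bigvee D\). If \(x\) has a countable
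neighbourhood base, then \(D\) meets the intersection of that base, which is
\(\up x\).

If \(B\) is Scott closed, then \(B^+=B\), and the formula gives \(\cl B=B\).
\end{proof}

\section{The spectrum characterization}\label{sec:main}

To obtain \(\sigma(L^{\op})=\upsilon(L^{\op})\), we apply
Theorem~\ref{thm:closure} to the finite powers of the spectrum.

\begin{lemma}\label{lem:permanence}
Let \(X\) be locally K-analytic with the fusion property. Then the
sobrification of \(X\) and all finite powers of \(X\) have the same two
properties.
\end{lemma}
\begin{proof}
Let \(Y\) be the sobrification. It is locally K-analytic by
Lemma~\ref{lem:base} and \eqref{eq:sob}. Let \((A_n)\) be a decreasing sequence of
lower subsets of \(Y\), and let an open set \(U\subseteq Y\) meet
\(\bigcap_n\cl_YA_n\). This intersection is a lower set, so by \eqref{eq:sob} it
contains a point \(y\in U\cap X\). Again by \eqref{eq:sob}, every open set that
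meets \(A_n\) meets \(A_n\cap X\). Hence \(y\in\bigcap_n\cl_X(A_n\cap X)\), and the
fusion property of \(X\) shows that \(U\) meets \(\bigcap_nA_n\).

Finite powers of \(X\) are locally K-analytic. To prove fusion for them, we first
show the following: for \(x\in U\in\OO(X)\) there are neighbourhoods
\(N_0\supseteq N_1\supseteq\cdots\) of \(x\) such that every sequence with
\(y_k\in N_k\) has a cluster point in \(U\). Choose a K-analytic open set \(V\) with
\(x\in V\subseteq U\). We construct finite sets \(T_k\subseteq\NN^k\), starting with
\(T_0=\{\varnothing\}\), such that
\[
 N_k=\bigcup_{s\in T_k}\up V^s
\]
is a neighbourhood of \(x\). Given \(T_k\), the set \(N_k\) is the increasing union
of the upper sets \(M_l=\bigcup\{\up V^{sj}:s\in T_k,\ j\leq l\}\). The fusion
property, applied to their complements, shows that some \(M_l\) is a
neighbourhood of \(x\). Put \(T_{k+1}=\{sj:s\in T_k,\ j\leq l\}\). Now let
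\(y_k\in N_k\) for all \(k\). The tree \(\bigcup_kT_k\) is finitely branching, so
K\"onig's lemma gives a branch \(f\) and a subsequence with
\(y_{k_l}\in\up V^{f|l}\). By Lemma~\ref{lem:scheme} it has a cluster point in
\(V\).

Let \((A_k)\) be a decreasing sequence of lower subsets of \(X^m\), and let
\(U^1\times\dots\times U^m\) be an open box containing a point
\((x^1,\ldots,x^m)\in\bigcap_k\cl A_k\). Choose \((N_k^i)_k\) as above for
\(x^i\in U^i\), and choose
\[
 (y_k^1,\ldots,y_k^m)\in A_k\cap(N_k^1\times\dots\times N_k^m).
\]
Since the \(N_k^i\) decrease, every subsequence of \((y_k^i)_k\) has a cluster
point in \(U^i\). Applying (B) to each coordinate in turn gives a subsequence
with a lower bound in the box. This lower bound belongs to \(\bigcap_kA_k\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(Y=\Spec(L)\), and identify \(\GG(Y)\) with \(\GG(X)\). The maps
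\(s_m:Y^m\to\GG(Y)\) preserve directed suprema, because closed subsets of \(Y\) are
Scott closed. If (i) holds, then \(s_1:Y\to\Sigma\GG(Y)\) is continuous, and its
restriction to \(X\) is \(\eta_X\). Thus (i) implies (iii).
Lemma~\ref{lem:sm} shows that (ii) implies (iii), and Lemma~\ref{lem:bounded}
shows that (iii) implies (iv).

Assume (iv). By Lemma~\ref{lem:permanence}, each \(Y^m\) is a sober, locally
K-analytic space with the fusion property. By Theorem~\ref{thm:closure} it is a
Scott space. The case \(m=1\) gives (i) and the description of closures.
Moreover, every \(s_m:Y^m\to\Sigma\GG(Y)\) is continuous, so Lemma~\ref{lem:sm}
gives (ii).
\end{proof}

We now verify the hypotheses for the classes in Corollary~\ref{cor:classes}.
In round \(n\) of the strong Choquet game, player \(\beta\) chooses an open set
\(V_n\) and a point \(x_n\in V_n\), with \(V_n\subseteq U_{n-1}\) if \(n>0\). Player
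\(\alpha\) replies with an open set \(U_n\) such that \(x_n\in U_n\subseteq V_n\).
A space is \emph{compactly Choquet-complete} if \(\alpha\) has a strategy that
always makes \((U_n)\) a base of neighbourhoods of a nonempty compact saturated
set. Every LCS-complete space has this property
\cite[Proposition~9.1]{BGJL19}.

\begin{proposition}\label{prop:classes}
Each of the following spaces is locally K-analytic and has the cluster
property:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a locally compact space;
\item a first-countable continuous image of a Polish space;
\item a compactly Choquet-complete space in which each point has a base of
Lindel\"of neighbourhoods.
\end{enumerate}
\end{proposition}
\begin{proof}
For the cluster property, let \(x\in U\cap\bigcap_n\cl A_n\). We choose
\(y_n\in A_n\cap N_n\) for suitable neighbourhoods \(N_n\subseteq U\) of \(x\). In (a),
let all \(N_n\) be the same compact neighbourhood. In (b), let \((N_n)\) be a
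decreasing neighbourhood base. In (c), let \(N_n\) be the replies of \(\alpha\) when
\(\beta\) starts with \(U\) and always plays the point \(x\). They form a decreasing
base of neighbourhoods of a compact subset of \(U\). In each case \((y_n)\) has a
cluster point in \(U\).

Local K-analyticity is immediate in (a). In (b), every open set is a continuous
image of an open subset of a Polish space. In (c), by Lemma~\ref{lem:base} it
suffices to show that every nonempty Lindel\"of open set \(V\) is K-analytic. To
each finite sequence \(s\) we attach a nonempty Lindel\"of open set \(V_s\) and a
partial play, following the strategy, after which \(\beta\) may play \(V_s\). Start
with \(V_\varnothing=V\) and the empty play. For each \(y\in V_s\), let \(\beta\) play
\(V_s\) and \(y\), and choose a Lindel\"of open neighbourhood of \(y\) inside the
reply. Countably many of these neighbourhoods cover \(V_s\). List them, allowing
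repetitions, as \(V_{sj}\), and attach the corresponding plays. For every \(f\),
the sets \(V_{f|k}\) form a base of neighbourhoods of the compact saturated set
\(K_f=\bigcap_kV_{f|k}\). The sets \(K_f\) have union \(V\), and \(K_f\subseteq V_s\)
whenever \(f\) extends \(s\). Thus \(V\) is K-analytic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
A continuous frame is the topology of a locally compact sober space
\cite{HL78}. The Scott topology of \(\PP(\NN)\) is countably based and coarser
than the Cantor topology, so an analytic subspace satisfies
Proposition~\ref{prop:classes}(b). A countably presented frame is the topology
of a \(\boldsymbol\Pi^0_2\) subspace of \(\Sigma\PP(\NN)\), that is, of a
quasi-Polish space \cite{Heckmann15,deBrecht13}, and such a subspace is Borel in
Cantor space. The remaining case is covered by
Proposition~\ref{prop:classes}(c). In each case Theorem~\ref{thm:main} applies.
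\end{proof}

\section{Sharpness}\label{sec:examples}

\subsection{Two examples built from ordinals}

For \(\lambda\in\{\omega,\omega_1\}\), order \(P_\lambda=\lambda\times\NN\) by
\[
 (\alpha,n)<(\beta,m)\iff\alpha>\beta\text{ and }n\leq m.
\]
There is no infinite strictly increasing sequence, so every directed subset has
a greatest element. Call the sets \(\{\alpha\}\times\NN\) \emph{levels}. Put
\(X_\lambda=P_\lambda\cup\{*\}\). Declare \(U\subseteq X_\lambda\) open if
\(U\cap P_\lambda\) is an upper set and, in case \(*\in U\), the set \(U\) contains all
but finitely many points of each level. For \(p\in P_\lambda\), the set \(\up p\) is
open and \(\dn p\) is closed. The point \(*\) is closed. The specialization order
is therefore that of \(P_\lambda\), with \(*\) incomparable to all other points.

\begin{lemma}\label{lem:ordinal}
The space \(X_\lambda\) is sober and is not a Scott space, but
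\(\sigma(\GG(X_\lambda))=\upsilon(\GG(X_\lambda))\).
\end{lemma}
\begin{proof}
Let \(F\neq\{*\}\) be irreducible and closed. Then \(F\cap P_\lambda\) is a nonempty
relatively open subset of \(F\), and so is dense in \(F\). It is directed, because
the sets \(\up p\) are open. If \(p\) is its greatest element, then \(F=\dn p\).
Thus \(X_\lambda\) is sober. The set \(\{*\}\) is Scott open but not open.

Let \(\mathcal U\subseteq\GG(X_\lambda)\) be Scott open and \(C\in\mathcal U\). Choose
a finite \(E\subseteq C\) with \(\dn E\in\mathcal U\). Put \(H=\dn(E\setminus\{*\})\) and
\[
 \mathcal V=\{C'\in\GG(X_\lambda):H\subseteq C'\}
 =\bigcap_{p\in E\setminus\{*\}}\Diamond\up p.
\]
If \(*\notin E\), then \(C\in\mathcal V\subseteq\mathcal U\). Suppose that \(*\in E\). Then
\[
 U=\{y\in X_\lambda:H\cup\dn y\in\mathcal U\}
\]
is an upper set containing \(*\). Fix \(\alpha<\lambda\). The closed sets
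\(C_N=\{(\beta,n):\beta>\alpha,\ n\leq N\}\) increase with \(N\). Their union
contains a whole level, so its closure contains \(*\). Hence
\(H\cup C_N\in\mathcal U\) for some \(N\). For \(m\geq N\) we have
\(C_N\subseteq\dn(\alpha,m)\), and so \((\alpha,m)\in U\). Thus \(U\) is open, and
\(C\in\mathcal V\cap\Diamond U\subseteq\mathcal U\). In both cases \(\mathcal U\) is a
neighbourhood of \(C\) in the upper topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)} and \textup{(b)}]
For (a), it remains to show that \(X_\omega\) is Fr\'echet. Each point other
than \(*\) has a least neighbourhood. If \(*\in\cl A\setminus A\), then \(\dn A\)
contains infinitely many points of some level \(\alpha\); otherwise \(\dn A\) would
be closed. Hence \(A\) contains points \((\beta_k,m_k)\) with \(\beta_k\leq\alpha\) and
\(m_k\to\infty\). They lie above the points \((\alpha+1,m_k)\), and so converge to
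\(*\).

For (b), take \(X=X_{\omega_1}\) and put
\[
 T_N=\{*\}\cup\{(\alpha,n):\alpha<\omega_1,\ n\geq N\}.
\]
An open neighbourhood of \(*\) meets every level. For some \(N\) it therefore
contains \((\alpha,N)\) for cofinally many \(\alpha\), and then it contains \(T_N\).
So the sets \(T_N\) form a base at \(*\), and \(X\) is first countable. Every
countable subset of \(T_N\setminus\{*\}\) has a lower bound in \(T_N\), so \(T_N\) is
countably compact. The other basic open sets \(\up p\) are compact.

Form a poset \(Z\) by adding to \(X\) a chain \(t_0<t_1<\cdots\), with \(t_N<y\) for
\(y\in T_N\). A directed subset of \(Z\) either has a greatest element, or is an
infinite subset of the new chain and has supremum \(*\). Thus \(Z\) is an algebraic
domain in which \(*\) is the only non-compact element. Its basic Scott-open sets
have traces \(T_N\) and \(\up p\) on \(X\). Hence \(X\) is the subspace
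\(\bigcap_N(Z\setminus\dn t_N)\) of \(\Sigma Z\).
\end{proof}

\subsection{A countably based example}

In the next construction, Cantor--Bendixson ranks take over the role of the
first coordinate of \(P_{\omega_1}\).

Choose irrational numbers \(1>r_0>r_1>\cdots\) tending to \(0\), and put
\(Z_n=\mathbb Q\cap[0,r_n)\). These sets form a clopen neighbourhood base at \(0\)
in \(Z_0\). Let \(S=\{0\}\cup\{2^{-j}:j\in\NN\}\). Every countable metrizable space
embeds in every rational interval, so we may fix embeddings
\[
 g_n:Z_{n+1}\times S\longrightarrow Z_n\setminus Z_{n+1}.
\]
For a compact set \(K\) with \(0\in K\subseteq Z_n\), put
\[
 c_n(K)=K\cup g_n\bigl[(K\cap Z_{n+1})\times S\bigr].
\]
This is a compact subset of \(Z_n\) that is not contained in \(Z_{n+1}\). The
operation \(c_n\) is monotone and idempotent. Let \(Y_n\) be its set of fixed
points, and put
\[
 X=\bigl\{\{0\}\bigr\}\cup\bigcup_nY_n.
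\]
Give \(X\) the upper Vietoris topology, whose basic open sets are
\(\Box U=\{K\in X:K\subseteq U\}\), for \(U\) open in \(Z_0\). Its specialization order
is reverse inclusion, with greatest element \(\{0\}\).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(c)}]
\emph{The space is coanalytic.} In the Polish space of nonempty compact subsets
of \([0,1]\), the condition \(K\subseteq Z_n\) is coanalytic. Given this condition,
membership in \(Y_n\) says that \(0\in K\) and that \(z\in K\) implies
\(g_n(z,s)\in K\), for each of the countably many pairs
\((z,s)\in Z_{n+1}\times S\). These conditions are Borel, so \(X\) is coanalytic.
Let \((B_i)\) list the finite unions of open intervals with rational endpoints.
The map \(K\mapsto\{i:K\subseteq B_i\}\) is an injective Borel map from that Polish
space to Cantor space, and so preserves coanalytic sets
\cite[Section~15]{Kechris95}. It embeds \(X\) in \(\Sigma\PP(\NN)\).

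\emph{The space is sober.} Let \(\mathcal A\subseteq X\) be irreducible and closed,
and put \(K=\bigcap\mathcal A\). Let \(U\supseteq K\) be open in \(Z_0\). By
compactness, there are \(A_1,\ldots,A_r\in\mathcal A\) whose intersection lies in
\(U\), and they have open neighbourhoods \(U_1,\ldots,U_r\) whose intersection lies
in \(U\). By irreducibility, \(\mathcal A\) meets \(\Box U_1\cap\dots\cap\Box U_r\).
Thus every neighbourhood of \(K\) contains a member of \(\mathcal A\).

We check that \(K\in X\). If \(K\neq\{0\}\), choose \(n\) with \(K\subseteq Z_n\) and
\(K\nsubseteq Z_{n+1}\). The members of \(\mathcal A\) contained in \(Z_n\) belong to
\(Y_n\), and their intersection is \(K\). Monotonicity of \(c_n\) gives \(c_n(K)=K\).
So \(K\in X\) in all cases. It follows that \(K\in\cl\mathcal A=\mathcal A\) and
\(\mathcal A=\cl\{K\}\).

\emph{The two topologies on \(\GG(X)\) agree.} Let \(K_i\to K\) in \(X\), and let
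\(U\supseteq K\) be open in \(Z_0\). We claim that some member of \(\Box U\) contains
all but finitely many \(K_i\). The sets \(H_j=K\cup\bigcup_{i\geq j}K_i\) are compact
and decreasing, and every neighbourhood of \(K\) contains one of them. If
\(K=\{0\}\), choose \(n\) and \(j\) with \(H_j\subseteq Z_n\subseteq U\), and take
\(c_n(H_j)\). If \(K\in Y_n\), then \(H_j\subseteq Z_n\) for large \(j\). Since \(g_n\) is
injective, the decreasing compact sets \(c_n(H_j)\) have intersection \(c_n(K)=K\).
One of them therefore lies in \(U\). This proves the claim.

Now let \(\mathcal E\subseteq\GG(X)\) be Scott closed, and let \(y_i\to y\) in \(X^m\),
with \(s_m(y_i)\in\mathcal E\). The closed sets \(C_j=\bigcap_{i\geq j}s_m(y_i)\) form
an increasing sequence in \(\mathcal E\). By the claim, every neighbourhood of
every coordinate of \(y\) meets some \(C_j\). Hence
\(s_m(y)\subseteq\bigvee_jC_j\in\mathcal E\). As \(X^m\) is first countable,
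\(s_m^{-1}(\mathcal E)\) is closed. Lemma~\ref{lem:sm} now gives
\(\sigma(\GG(X))=\upsilon(\GG(X))\).

\emph{The space is not a Scott space.} The greatest element \(\{0\}\) is not
isolated, because \(c_n(\{0\})\in\Box Z_n\) for every \(n\). We show that it is a
compact element of the dcpo \(X\). Otherwise it is the supremum of a directed
subset of \(\bigcup_nY_n\). That subset meets every \(\Box Z_n\), and so contains a
sequence
\[
 K_0\supseteq K_1\supseteq\cdots,\qquad K_i\in Y_{n_i},\quad n_0<n_1<\cdots.
\]
Since \(K_{i+1}\subseteq K_i\cap Z_{n_i+1}\), the set \(K_i\) contains a copy of
\(K_{i+1}\times S\). For a nonempty countable compact metrizable space \(K\), let
\(\rho(K)\) be the index of its last nonempty Cantor--Bendixson derivative.
By induction, \((K\times S)^{(\xi)}\supseteq K^{(\xi)}\times S\) for every ordinal
\(\xi\). For \(\xi=\rho(K)\) the right side has a non-isolated point, so
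\(\rho(K\times S)>\rho(K)\). Hence \(\rho(K_0)>\rho(K_1)>\cdots\), which is
impossible.
\end{proof}

\subsection{Two rounds of suprema are necessary}

In a continuous or quasicontinuous dcpo, each point in the closure of a lower
set \(B\) lies below the supremum of a directed subset of \(B\)
\cite{ZLH18,Wang22}. This fails for locally compact sober Scott spaces.

\begin{proposition}\label{prop:two}
There are a complete lattice whose Scott space is locally compact and sober, a
lower set \(B\) in it, and a point of \(\cl B\) that lies below the supremum of no
directed subset of \(B\).
\end{proposition}
\begin{proof}
Let \(W\) be Lawson's meet-continuous, noncontinuous complete lattice with
core-compact Scott space; see \cite[Section~VI-4]{GHK03} and
\cite[Appendix~B.1]{Chen26}. Its Scott space is sober and locally compact
\cite[II-1.12, II-4.13 and V-5.6]{GHK03}. It is not quasicontinuous
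\cite[III-3.10]{GHK03}. So there are a Scott-open set \(U\) and a point \(x\in U\)
such that \(\up F\) is a neighbourhood of \(x\) for no finite \(F\subseteq U\). By
\cite[II-4.13]{GHK03}, the Scott space of \(W\times\PP(U)\) is
\(\Sigma W\times\Sigma\PP(U)\), which is locally compact and sober. Put
\[
 B=\dn\{(y,U\setminus\dn y):y\in W\}.
\]
If \(V\) is a neighbourhood of \(x\) and \(F\subseteq U\) is finite, choose
\(y\in V\setminus\up F\). Then \(F\subseteq U\setminus\dn y\). Hence
\((x,U)\in\cl B\).

Suppose that \(D\subseteq B\) is directed and \((x,U)\leq\bigvee D\). Some member of
\(D\) has first coordinate \(u\in U\), and some member has \(u\) in its second
coordinate. A common upper bound of these two members in \(D\) lies below some
\((y,U\setminus\dn y)\). This gives both \(u\leq y\) and \(u\nleq y\), a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen26}
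Yuxu Chen, Scott spectra of distributive continuous lattices,
arXiv preprint, November 2026.

\bibitem{CK23}
Y.~Chen, H.~Kou, Core compactness of ordered topological spaces,
Electron. Notes Theor. Inform. Comput. Sci. 2 (2023).

\bibitem{CKL22}
Y.~Chen, H.~Kou, Z.~Lyu, Two topologies on the lattice of Scott closed
subsets, Topology Appl. 306 (2022); arXiv:2103.15139.

\bibitem{CKLY25}
Y.~Chen, H.~Kou, Z.~Lyu, W.~Yang, The Scott space of lattice of closed subsets
with supremum operator as a topological semilattice, arXiv:2503.17926.

\bibitem{deBrecht13}
M.~de Brecht, Quasi-Polish spaces, Ann. Pure Appl. Logic 164 (2013) 356--381.

\bibitem{BGJL19}
M.~de Brecht, J.~Goubault-Larrecq, X.~Jia, Z.~Lyu, Domain-complete and
LCS-complete spaces, Electron. Notes Theor. Comput. Sci. 345 (2019) 3--35;
arXiv:1902.11142.

\bibitem{GHK03}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, D.~S. Scott,
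Continuous Lattices and Domains, Cambridge University Press, 2003.

\bibitem{He26}
Z.~He, The Scott sobriety on countable Fr\'echet--Urysohn dcpos and locally
compact meet-continuous dcpos, arXiv:2611.25901.

\bibitem{Heckmann15}
R.~Heckmann, Spatiality of countably presentable locales (proved with the Baire
category theorem), Math. Structures Comput. Sci. 25 (2015) 1607--1625.

\bibitem{HL78}
K.~H. Hofmann, J.~D. Lawson, The spectral theory of distributive continuous
lattices, Trans. Amer. Math. Soc. 246 (1978) 285--310.

\bibitem{JX26}
X.~Jia, X.~Xi, Notes on countable frames, arXiv:2601.11009.

\bibitem{Kechris95}
A.~S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{LM90}
J.~D. Lawson, M.~Mislove, Problems in domain theory and topology, in:
J.~van Mill, G.~M. Reed (Eds.), Open Problems in Topology, North-Holland, 1990.

\bibitem{Michael72}
E.~Michael, A quintuple quotient quest, General Topology Appl. 2 (1972)
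91--138.

\bibitem{RJ80}
C.~A. Rogers, J.~E. Jayne, K-analytic sets, in: Analytic Sets,
Academic Press, 1980.

\bibitem{Wang22}
W.~Wang, One-step closure, ideal convergence and monotone determined space,
arXiv:2212.06418.

\bibitem{Xu22}
X.~Xu, On \(\mathbf K\)-reflections of Scott spaces, arXiv:2204.09512.

\bibitem{ZLH18}
Z.~Zou, Q.~Li, W.~K. Ho, Domains via approximation operators,
arXiv:1607.01164.

\end{thebibliography}
\end{document}
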